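\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newcommand{\tam}{\mathcal T}
\newcommand{\chain}{\mathcal C}
\newcommand{\nofull}{\mathcal N}
\newcommand{\HH}{\mathcal H}
\newcommand{\UU}{\mathcal U}
\newcommand{\pp}{\mathsf p}
\newcommand{\ii}{\mathrm i}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{The asymptotic number of maximal chains in the Tamari lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M_n$ be the number of maximal chains in the Tamari lattice $\tam_n$, and let $f_n$ be the number of longest ones, which has a product formula. We prove that $M_n\sim Cn^{\alpha}f_n$ for constants $C,\alpha>0$, where $\alpha$ is an explicit Pfaffian integral. A random maximal chain falls short of the maximum length by an asymptotically Poisson amount with mean $\alpha\log n$. For short chains we prove an exponential formula. It determines Nelson's polynomial for the chains of length $n+i$ from the lattices $\tam_t$ with $t\le i+3$, instead of $t\le2i+3$. It also proves both parts of his conjecture and gives an estimate that is uniform in $i$.
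\end{abstract}
\maketitle

\section{Introduction}

The Tamari lattice $\tam_n$ orders the binary trees with $n$ nodes by right rotation \cite{Tam}. It is a sublattice of the weak order on the symmetric group \cite{BW}. Its maximal chains are the monotone paths on the associahedron (see \cite{JP}), and also the maximal green sequences of a linearly oriented quiver of type $A_{n-1}$. Stanley counted the maximal chains of the weak order \cite{Sta}, and Knuth drew attention to the corresponding problem for $\tam_n$ \cite{Knu}. One difficulty is that $\tam_n$ is not graded: its maximal chains have lengths from $n-1$ to $N=\binom n2$.

\begin{defn}
Let $a(n,L)$ be the number of maximal chains of length $L$ in $\tam_n$. Put $M_n=\sum_La(n,L)$ and $f_n=a(n,N)$. For $i\ge-1$, let $\chain_i(n)$ be the set of maximal chains of length $n+i$.
\end{defn}

Earlier results concern the two ends of the range. Fishel and Nelson \cite{FN} matched the longest chains with shifted staircase tableaux, which gives
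\[
f_n=N!\prod_{j=1}^{n-1}\frac{(j-1)!}{(2j-1)!}.
\]
This has been extended to other lattices in \cite{DF,BCLT}. For short chains, Nelson \cite[Theorem 5.9]{Nel} proved that
\begin{equation}\label{nelson}
\#\chain_i(n)=\sum_{t=1}^{2i+3}\binom{n+i}{t+i}\#\nofull_i(t),
\end{equation}
a polynomial in $n$ of degree $3i+3$. Here $\nofull_i(t)\subseteq\chain_i(t)$ consists of the chains with no ``plus-full-set'', and it is empty for $t>2i+3$. The numbers $\#\nofull_i(t)$ are initial values, found by counting chains in $\tam_1,\dots,\tam_{2i+3}$. Nelson conjectured product formulas for the last two of them. For the total, the best bounds we know of are $f_n\le M_n\le2^{\binom{n-1}2}f_n$; the upper bound is Stanley's count for the weak order.

We have two main results. Theorem \ref{short} sharpens \eqref{nelson}. It needs only $\tam_1,\dots,\tam_{i+3}$ as input, proves Nelson's conjecture, and allows $i$ to grow with $n$. Theorem \ref{main} counts the chains of all lengths together. It provides a constant $\alpha>0$ and an entire function $\Phi$, positive on $[0,\infty)$, such that
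\[
M_n\sim\Phi(1)\,n^\alpha f_n,\qquad
a(n,N-d)\sim\Phi\Bigl(\frac d{\alpha\log n}\Bigr)\frac{(\alpha\log n)^d}{d!}\,f_n\quad\text{for }d=O(\log n).
\]
This answers Knuth's question asymptotically. We do not obtain an exact formula for $M_n$.

Section \ref{s:prelim} fixes notation. In Section \ref{s:short} we cut a maximal chain into irreducible pieces and prove Theorem \ref{short}. The other sections treat $\tam_n$ as a perturbation of the sublattice formed by its longest chains. Section \ref{s:weights} weights the trees, using Proctor's $\mathfrak{sl}_2$ action on that sublattice \cite{Pro}. Section \ref{s:forks} shows that every branching of a tree is costly, and Section \ref{s:fermions} computes the effect of the smallest branching by the free fermion method \cite{LSM}. Section \ref{s:main} assembles these estimates and extracts coefficients by Selberg's method \cite{Sel}. Random shifted staircase tableaux were studied in \cite{LPS}, and continuous time was used for local statistics of tableaux in \cite{GR}; we need no results from these two papers.

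\section{Preliminaries}\label{s:prelim}

Write $[n]=\{1,\dots,n\}$. A \emph{node} is an internal vertex of a binary tree. The covers of $\tam_n$ are the rotations $((AB)C)\to(A(BC))$ of a subtree, and $\hat0$ and $\hat1$ are the left and right combs. Let $l_v$ and $r_v$ be the numbers of nodes in the left and right subtrees of a node $v$. The \emph{size} of $v$ is $p_v=l_v+r_v$.

Number the nodes from left to right and put $\pp(a)=a+1+r_a$. This standard encoding \cite{HT} identifies $\tam_n$ with the maps $\pp:[n]\to[n+1]$ that satisfy $\pp(a)>a$ and the \emph{nesting condition}
\[
a<c<\pp(a)\ \Longrightarrow\ \pp(c)\le\pp(a).
\]
We have $\pp(a)=a+1$ at $\hat0$ and $\pp(a)=n+1$ at $\hat1$. A rotation picks $b\le n$ and the least $a$ with $\pp(a)=b$, and replaces $\pp(a)$ by $\pp(b)$. We call it the \emph{move} $(a,b)$.

\begin{defn}
A node $v$ is a \emph{tip} if $l_v=r_v=0$, a \emph{fork} if $l_v,r_v\ge1$, and a \emph{site} otherwise. A site is \emph{empty} if $r_v=0$ and \emph{full} if $l_v=0$. Let $b(T)$ be the number of forks of $T$, so that $T$ has $b(T)+1$ tips. Put
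\[
P(T)=\sum_vr_v,\qquad Q(T)=\sum_vl_v,\qquad\delta(T)=\sum_vl_vr_v.
\]
A rotation has \emph{type} $(i,j,k)$ and \emph{cost} $i+k$ if $A,B,C$ have $i,j,k$ nodes.
\end{defn}

For the upper and lower nodes of the rotation, the pairs $(l,r)$ change from $(i+j+1,k)$ and $(i,j)$ to $(i,j+k+1)$ and $(j,k)$. So $P$ rises by $k+1$, $Q$ falls by $i+1$, and $\delta$ changes by $i-k$. Consequently, if $\delta(T)=0$, a saturated chain of length $P(T)-d$ from $\hat0$ to $T$ has total cost $2d$. In particular, a maximal chain of length $N-d$ has total cost $2d$.

\begin{lem}\label{degree}
For $\gamma\ge1$, at most $3(b(T)+1)$ rotations of cost $\gamma$ start at $T$. The same holds for rotations ending at $T$.
\end{lem}

\begin{proof}
If $k\ge1$, the upper node is a fork. If $k=0<j$, the lower node is a fork. If $k=j=0$, the lower node has size $\gamma$. Nodes of equal size have disjoint subtrees, each containing a tip, so at most $b(T)+1$ nodes have size $\gamma$. Either node determines the rotation, given its role. The second claim follows by reflection.
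\end{proof}

\section{Irreducible chains and the chains of length $n+i$}\label{s:short}

\begin{defn}
For $n\ge2$, a maximal chain of $\tam_n$ is \emph{irreducible} if it contains the move $(1,n)$. Let $g(n,L)$ count the irreducible chains of length $L$, and put
\[
\Gamma(x,q)=\sum_{n\ge2}\sum_Lg(n,L)\,q^{L-n+1}\frac{x^L}{L!}.
\]
\end{defn}

\begin{prop}\label{exp}
$\displaystyle\sum_{n\ge1}\sum_La(n,L)\,q^{L-n+1}\frac{x^L}{L!}=e^{\Gamma(x,q)}$.
\end{prop}

\begin{proof}
Take a maximal chain with $n\ge2$, and let $(1,c)$ be the last move of node $1$. Just before this move, $\pp(c)=n+1$, and $\pp(a)\le c$ for all $a<c$ by nesting. From then on, nesting forbids $c<\pp(a)\le n$ for $a<c$. The values of $\pp$ only increase, so $\pp(a)\in[c]\cup\{n+1\}$ for all $a<c$ throughout the chain.

Hence every move $(a,c)$ occurs when $\pp(c)=n+1$. The moves of the nodes $a<c$ form an irreducible chain on the nodes $1,\dots,c$, if we read the value $n+1$ as $c+1$. The other moves form a maximal chain on the nodes $c,\dots,n$. Conversely, a shuffle of two such chains is a maximal chain, provided that every move $(a,c)$ occurs when $\pp(c)=n+1$. After a move $(a,c)$ with $a>1$, nesting forbids $\pp(1)=c$. So $(1,c)$ is the first of these moves, and the proviso says only that $(1,c)$ follows all moves of node $c$.

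By iteration, a maximal chain is uniquely a shuffle of irreducible chains on intervals $[c_0,c_1],\dots,[c_{r-1},c_r]$, with $c_0=1$ and $c_r=n$, in which the moves $(c_{j-1},c_j)$ occur in decreasing order of $j$. The order of the pieces is therefore determined by the positions of their moves. So a maximal chain of length $L$ amounts to a set partition of $[L]$ with an irreducible chain on each block. Both $L$ and $n-1$ are additive over blocks, and the exponential formula applies.
\end{proof}

\begin{lem}\label{support}
If $q^kx^L$ occurs in $\Gamma$, then $L\le2k+1$, the term comes from $\tam_n$ with $n\le k+2$, and its coefficient is at most $e^{k+1}$.
\end{lem}

\begin{proof}
Suppose a maximal chain contains a move $(a,b)$ with $b>a+1$. Then $\pp(a)$ became $b$ by a move $(a,c)$ made when $\pp(c)=b$, and the move $(c,b)$ occurs later. By induction, at least $2(b-a)-1$ moves have both entries in $[a,b]$. So an irreducible chain has $L\ge2n-3$. With $k=L-n+1$ this gives the first two claims. A tree has at most $n-1$ covers, so $g(n,L)/L!\le(n-1)^L/L!\le e^{n-1}$.
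\end{proof}

Inspection of $\tam_2,\tam_3,\tam_4$ gives $g(2,1)=g(3,3)=1$ and $g(4,5)=2$. Thus
\begin{equation}\label{gamma}
\Gamma=x+\frac{qx^3}6+\frac{q^2x^5}{60}+O(q^3).
\end{equation}

\begin{thm}\label{short}
Let $i\ge-1$, $k=i+1$ and $L=n+i$.
\begin{enumerate}
\item $\#\chain_i(n)=L!\,[q^kx^L]e^{\Gamma}$ and $\#\nofull_i(n)=L!\,[q^kx^L]e^{\Gamma-x}$. Both are determined for all $n$ by the numbers $a(t,\cdot)$ with $t\le i+3$.
\item Nelson's conjecture holds:
\[
\#\nofull_i(2i+3)=\prod_{j=1}^{i+1}\binom{3j-1}2,\qquad
\#\nofull_i(2i+2)=\frac i5\prod_{j=1}^{i+1}\binom{3j-1}2,
\]
the latter for $i\ge0$. The polynomial \eqref{nelson} has leading coefficient $1/(6^kk!)$.
\item Uniformly for $0\le k\le n/40$,
\[
\#\chain_i(n)=\frac{L!}{(L-3k)!\,6^k\,k!}\,e^{O(k^2/n)}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
(1). The first formula is Proposition \ref{exp}. By \eqref{nelson}, the exponential generating functions of $\#\chain_i$ and $\#\nofull_i$ differ by the factor $e^x$, which gives the second. By Lemma \ref{support}, only the $g(t,\cdot)$ with $t\le k+2$ matter. These are recovered from the $a(t,\cdot)$ with $t\le k+2$ by taking the logarithm in Proposition \ref{exp}.

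(2). Write $\Psi=\Gamma-x-qx^3/6=\sum\gamma_{r,j}q^rx^{3r-j}$. By Lemma \ref{support}, the sum is over $r\ge2$ and $j\ge r-1$. So the only term with $j\le1$ is $q^2x^5/60$. Therefore
\[
\#\nofull_i(2i+3)=\frac{(3k)!}{6^kk!}=\prod_{j=1}^k\binom{3j-1}2,\qquad
\#\nofull_i(2i+2)=\frac{(3k-1)!\,k(k-1)}{60\cdot6^{k-2}k!}=\frac{k-1}5\cdot\frac{(3k)!}{6^kk!}.
\]

(3). A monomial $q^rx^{3r-j}$ of $e^\Psi$ with $r\le k$ contributes to $\#\chain_i(n)$ its coefficient times
\[
\frac{L!}{(L-3k+j)!\,6^{k-r}(k-r)!}\le\frac{L!}{(L-3k)!\,6^kk!}\cdot\frac{(6k)^r}{(L-3k)^j}.
\]
The constant term of $e^\Psi$ gives the main term, and all contributions are nonnegative. So for $k\ge1$ the ratio to the main term lies between $1$ and $\exp\sum\gamma_{r,j}(6k)^r(L-3k)^{-j}$. Since $\gamma_{r,j}\le e^{r+1}$ and $6ek\le(L-3k)/2$, this sum is $O(k^2/n)$. The case $k=0$ is trivial.
\end{proof}

For example, the counts through $\tam_6$ in \cite[Table 1.1]{Nel} give $g(5,7)=8$, and then
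$\#\nofull_3(7)=8\binom{10}3+\frac12\cdot2^2\binom{10}5=1464$, in agreement with \cite[Table 5.1]{Nel}.

\section{Caterpillars and a change of weights}\label{s:weights}

From now on $m=n-1$. Let $\HH$ be the complex Hilbert space with orthonormal basis $\tam_n$. A function on $\tam_n$ also denotes the corresponding diagonal operator. The subspaces $\HH_0$, $\HH_1$, $\HH_+$ are spanned by the trees with $\delta=0$, $\delta=1$, $\delta\ge1$, respectively. We use the same subscripts for components of vectors and blocks of operators; for instance, $W_{01}$ maps $\HH_1$ to $\HH_0$.

A tree with $\delta=0$ is a \emph{caterpillar}. It has one site of each size in $[m]$, and we identify it with the set of sizes of its full sites. Thus $\HH_0=(\mathbb C^2)^{\otimes m}$, $\hat0=\emptyset$ and $\hat1=[m]$. Let $\sigma_p^+$ fill site $p$, giving zero if it is already full. Let $\sigma_p^-$ be its adjoint and $\mathbf n_p=\sigma_p^+\sigma_p^-$. The rotations between caterpillars have cost $0$. They act as $e_1=\sigma_1^+$ and $e_q=\sigma_q^+\sigma_{q-1}^-$ for $2\le q\le m$. Put
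\[
\kappa_1=\sqrt N,\qquad\kappa_q=\sqrt{(m+q)(m+1-q)}\ \ (q\ge2),\qquad U=\sum_q\kappa_qe_q.
\]
Note that $\kappa_1\le n/\sqrt2$, and $n-q\le\kappa_q\le n$ for $q\ge2$.

We have $[e_q,e_{q'}^*]=0$ for $q\ne q'$, $[e_1,e_1^*]=2\mathbf n_1-1$, and $[e_q,e_q^*]=\mathbf n_q-\mathbf n_{q-1}$ for $q\ge2$. Hence, on $\HH_0$,
\[
[P,U]=U,\qquad[U,U^*]=2P-N.
\]
This is the $\mathfrak{sl}_2$ action of \cite{Pro}.

We parametrize a time $u\in(0,1)$ by $s\in\mathbb R$ and $\theta\in(0,\pi)$, and set
\[
u=\frac1{1+e^{-s}}=\sin^2\frac\theta2,\qquad\tau=u(1-u),\qquad\rho=n\sqrt\tau=\frac n2\sin\theta=\frac n{2\cosh(s/2)}.
\]
With a dot for $d/ds$, we have $\dot u=\tau$, $\dot\theta=\sqrt\tau$ and $\dot\tau=\tau\cos\theta$. Primes and subscripts on $s$ carry over to $u$ and $\theta$. The \emph{propagator} of a family $A(s)$ is the solution of $\partial_sS(s,s')=A(s)S(s,s')$ with $S(s',s')=1$.

Let $R(\theta)=\exp(\theta(U-U^*)/2)$, a unitary operator on $\HH_0$. The usual $\mathfrak{sl}_2$ identities give
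\begin{gather}
E:=R(\theta)PR(\theta)^{-1}=\tfrac N2+\cos\theta\,(P-\tfrac N2)-\sqrt\tau\,(U+U^*),\label{E}\\
\varphi(s):=R(\theta)\hat0=(1-u)^{N/2}e^{\tan(\theta/2)U}\hat0,\qquad\ip\varphi{P\varphi}=Nu.\label{phi}
\end{gather}
So $E\ge0$, and $\varphi$ spans its kernel. It follows that
\begin{equation}\label{G0}
G_0:=\sqrt\tau\,U-\tfrac12\cos\theta\,(P-\tfrac N2)-\tfrac N4=-\tfrac12E+\tfrac12\dot\theta\,(U-U^*)
\end{equation}
has the propagator
\begin{equation}\label{S0}
S_0(s,s')=R(\theta)\,e^{-(s-s')P/2}R(\theta')^{-1}.
\end{equation}
It is a contraction for $s\ge s'$. We extend it by zero on $\HH_+$.

We now extend the weights to all trees. The \emph{heavy} subtree of a node is the larger one, or the left one in case of a tie; the other is \emph{light}. The \emph{main path} descends from the root through heavy subtrees. Let $\nu(T)$ count the full sites off the main path, and write $\kappa_p!=\kappa_1\cdots\kappa_p$.

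\begin{defn}\label{weight}
The diagonal operator $w(s)$ has entries
\[
w(T,s)=e^{-Ns/4}\,\tau^{-(P-Q)/4}\,e^{-5\theta\delta}\,2^{-\nu}\prod_v\Bigl(\frac{\kappa_{r_v}!}{\kappa_{l_v}!}\Bigr)^{1/2}.
\]
For $z\in\mathbb C$, put $\varepsilon=z/N$ and fix a square root of $\varepsilon$. Let $\UU$ send $T$ to the sum of its covers, with coefficient $\varepsilon^{\gamma/2}$ for a rotation of cost $\gamma$. Put
\[
S(s,s')=w(s)\,e^{(u-u')\UU}\,w(s')^{-1}.
\]
\end{defn}

Fix $z_0\ge1$ and assume $|z|\le z_0$. The positive constants $C,c$ and all implied constants depend only on $z_0$. So does $\rho_0$, which is chosen sufficiently large.

The operator $S$ is the propagator of $\dot ww^{-1}+\tau w\UU w^{-1}=G+W$. Here $W$ collects the rotations of positive cost. The operator $G$ consists of the rotations of cost $0$ and the diagonal part
\[
-\tfrac N4-\tfrac14\cos\theta\,(P-Q)-5\sqrt\tau\,\delta.
\]

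\begin{lem}\label{entries}
\begin{enumerate}
\item A rotation of type $(0,j,0)$ has entry $\sqrt\tau\,\kappa_{j+1}$ in $G$, except that the entry is halved if $j=0$ and the rotation is off the main path. In particular, $G$ restricts to $G_0$ on $\HH_0$.
\item A rotation of cost $\gamma\ge1$ has an entry of modulus at most $\rho\,(C/\sqrt\rho)^\gamma$ in $W$.
\end{enumerate}
\end{lem}

\begin{proof}
The entry of a rotation $T\to T'$ of type $(i,j,k)$ is
\[
\varepsilon^{\gamma/2}\,\tau^{1-(\gamma+2)/4}\Bigl(\frac{\kappa_{j+k+1}!\,\kappa_{j+i+1}!}{(\kappa_j!)^2}\Bigr)^{1/2}e^{-5\theta(i-k)}\,2^{\nu(T)-\nu(T')}.
\]
This gives (1). The first three factors have modulus at most $\rho(|\varepsilon|n^2/\rho)^{\gamma/2}$, and $|\varepsilon|n^2\le4z_0$. So (2) follows once we show $|\nu(T)-\nu(T')|\le2\gamma+2$.

Nodes outside the rotated subtree are unaffected. If $j\le\gamma$, that subtree has at most $2\gamma+2$ nodes. If $j>\gamma$ and the main path enters the subtree, it continues into $B$ in both trees. So for $j>\gamma$ only the two rotated nodes can affect $\nu$.
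\end{proof}

\section{The cost of a fork}\label{s:forks}

The next inequality controls all the trees that are not caterpillars. To prove it, we lay the sites of a tree along a caterpillar, which leaves two spare positions for each fork.

\begin{prop}\label{gap}
For all $s$ and all $\psi\in\HH$, we have $\re\ip\psi{G\psi}\le-\frac\rho{14}\ip\psi{b\psi}$.
\end{prop}

\begin{proof}
Call two trees equivalent if they differ by exchanging the two subtrees of some sites. Then $G$ preserves the span of each class, which is a tensor product with one factor $\mathbb C^2$ per site. The numbers $b$ and $\delta$, the main path, and all sizes are constant on a class. Fix a class. A \emph{run} is a maximal path of sites, and its sizes form an interval. For an interval $I\subseteq[m]$, put
\[
H_I=\frac{\sqrt\tau}2\sum_{q-1,q\in I}\kappa_q(e_q+e_q^*)-\frac{\cos\theta}2\sum_{q\in I}q\,(\mathbf n_q-\tfrac12).
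\]
By Lemma \ref{entries}, $\frac12(G+G^*)+\frac N4+5\sqrt\tau\,\delta$ is the sum of the following terms.
\begin{itemize}
\item[(a)] For each run, the operator $H_I$. If the run lies on the main path and $1\in I$, we add to it the boundary term $\frac12\sqrt\tau\,\kappa_1(e_1+e_1^*)$.
\item[(b)] At most $b$ halved boundary terms, from the sites of size $1$ off the main path. Each has norm at most $\rho/(4\sqrt2)$.
\item[(c)] For each fork $v$, a scalar at most $h_v|\cos\theta|/4$, where $h_v=\max(l_v,r_v)$.
\end{itemize}

Write $\lambda(I)$ for the largest eigenvalue of $H_I$, including the boundary term for the one run that carries it in (a). By \eqref{E}, the operator $H_{[m]}$ with its boundary term is $N/4-E/2$, whose largest eigenvalue is $N/4$. Hence
\begin{equation}\label{cut}
\sum_I\lambda(I)\le N/4
\end{equation}
for every partition of $[m]$ into intervals. To see this, test $N/4-E/2$ on a tensor product of nonnegative top eigenvectors of the pieces. These exist by Perron--Frobenius, and the omitted terms have nonnegative entries.

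\emph{The partition.} Define a word for a tree recursively. A tip gives the empty word. If the root is a site, take the word of its subtree and append the root. If the root is a fork, take the word of the heavy subtree, then a pair of spare letters, then the word of the light subtree. The whole word has $m$ letters.

Let $o(v)$ be the sum of $h_x+1$ over the forks $x$ whose light subtree contains $v$. A site $v$ has position $p_v+o(v)$ in the word, and the pair of a fork $v$ starts at position $h_v+o(v)$. So $[m]$ is partitioned into shifted runs and pairs. Moreover,
\begin{equation}\label{offsets}
\sum_vo(v)=\sum_{x\text{ fork}}(h_x+1)\min(l_x,r_x)\le2\delta,\qquad\sum_{x\text{ fork}}(h_x+1)\le2\delta.
\end{equation}

\emph{Runs.} The shift $o$ is constant on a run, and it is zero exactly on the main path. For $o>0$ we claim that
\begin{equation}\label{shift}
\lambda(I)\le\lambda(I+o)+2\sqrt\tau\,o\,|I|.
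\end{equation}
By the Jordan--Wigner transformation \cite{LSM}, $\lambda(I)=\frac12\tr|B+D|$. Here $B$ is the symmetric tridiagonal matrix with zero diagonal and off-diagonal entries $\frac12\sqrt\tau\,\kappa_q$, and $D=\frac12|\cos\theta|\operatorname{diag}(q)_{q\in I}$. The sign of $\cos\theta$ is immaterial because a diagonal sign matrix conjugates $B$ to $-B$.

The spectrum of $B$ is symmetric and $D\ge0$. So the ordered eigenvalues of $B+D$ satisfy $\mu_j+\mu_{|I|+1-j}\ge0$, and adding a nonnegative scalar to $D$ cannot decrease $\tr|B+D|$. Thus we may replace $q$ by $q+o$ in the diagonal terms of $H_I$. For the other terms, $q\le n/2$ because the run lies in a light subtree. Hence
\[
0\le\kappa_q-\kappa_{q+o}\le\frac{o(2q+o-1)}{\kappa_q}\le4o.
\]
Since $\|e_q+e_q^*\|=1$, this proves \eqref{shift}.

\emph{Pairs.} Let $I=\{x,x+1\}$ with $x=h_v+o(v)$. Testing $H_I$ on the states with both sites empty or both full gives $\lambda(I)\ge h_v|\cos\theta|/2$. Testing it on the symmetric state with one full site gives $\lambda(I)\ge\sqrt\tau\,\kappa_{x+1}/2$. Averaging these bounds gives
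\begin{equation}\label{pair}
\lambda(I)\ge\tfrac14h_v|\cos\theta|+\tfrac14\rho-\tfrac14\sqrt\tau\,(h_v+o(v)+1).
\end{equation}

By \eqref{cut}--\eqref{pair}, the largest eigenvalue of $\frac12(G+G^*)$ on the class is at most
\[
\Bigl(-5+4+\frac12\Bigr)\sqrt\tau\,\delta-\Bigl(\frac14-\frac1{4\sqrt2}\Bigr)\rho b\le-\frac{\rho b}{14}.\qedhere
\]
\end{proof}

\begin{cor}\label{energy}
Suppose $\rho\ge\rho_0$. Then
\[
\re\ip\psi{(G+W)\psi}\le C\|\psi_0\|^2-c\rho\|\psi_+\|^2.
\]
Moreover $W_{00}=0$, the blocks $W_{0+},W_{+0},W_{1+}$ have norm $O(\sqrt\rho)$, and the restriction of $W_{0+}$ to the trees with $\delta\ge2$ has norm $O(1)$.
\end{cor}

\begin{proof}
Let $W^\gamma$ be the part of $W$ of cost $\gamma$. Lemmas \ref{degree} and \ref{entries} and the Cauchy--Schwarz inequality give
\[
|\ip\xi{W^\gamma\psi}|\le3\rho\,(C/\sqrt\rho)^\gamma\,\|(b+1)^{1/2}\xi\|\,\|(b+1)^{1/2}\psi\|.
\]
The coefficients sum to $O(\sqrt\rho)$ over $\gamma\ge1$ and to $O(1)$ over $\gamma\ge2$. A rotation changes $b$ by at most $2$ and $\delta$ by at most its cost. This gives the norm bounds.

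Put $X=\|b^{1/2}\psi_+\|\ge\|\psi_+\|$. Since $W_{00}=0$, Proposition \ref{gap} bounds $\re\ip\psi{(G+W)\psi}$ by $-\rho X^2/14+C\sqrt\rho\,(\|\psi_0\|X+X^2)$. The first claim follows.
\end{proof}

\section{Free fermions and the smallest fork}\label{s:fermions}

A tree with $\delta=1$ has one fork, which lies directly above two tips, and one site of each size $3,\dots,m$. The only rotation from $\HH_0$ to $\HH_1$ has type $(1,0,0)$ and requires sites $1$ and $2$ to be empty. The only rotation back has type $(0,0,1)$ and leaves both sites full. Let $S_1$ be the propagator of $G$ on $\HH_1$. An excursion into $\HH_1$ is described by the operator
\[
K(s,s')=W_{01}(s)\,S_1(s,s')\,W_{10}(s')
\]
on $\HH_0$. We show that $K$ acts almost as a scalar on the states that matter.

For $p\in[m]$, define
\[
y_p=\sigma_p^+\prod_{q>p}(-1)^{\mathbf n_q},\qquad y_{-p}=y_p^*,\qquad y_0=2^{-1/2}\prod_q(-1)^{\mathbf n_q}.
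\]
The anticommutator $y_py_q+y_qy_p$ is $1$ if $p=-q$ and $0$ otherwise. Hence every combination $\sum x_py_p$ has operator norm at most $(\sum|x_p|^2)^{1/2}$. We also have $e_1=\sqrt2\,y_1y_0$, $e_q=y_qy_{1-q}$ for $q\ge2$, and $\sigma_1^+\sigma_2^+=y_2y_1$. The projection onto the states with sites $1$ and $2$ empty is $Y=y_{-1}y_1y_{-2}y_2$.

If $e_1$ is suppressed, empty sites $1$ and $2$ stay empty, and the other sites evolve as in $\HH_1$. The weights on $\HH_1$ cancel in $K$. Also, conjugation by $w(s)$ multiplies $\sigma_1^+\sigma_2^+$ by $\tau^{-3/2}\kappa_1^2\kappa_2$, and $\varepsilon\kappa_1^2=z$. Therefore
\begin{equation}\label{K}
K(s,s')=z\,\kappa_2\,\tau(s)^{-1/2}\tau(s')\;y_2y_1\,\widetilde S(s,s')\,Y,
\end{equation}
where $\widetilde S$ is the propagator of $G_0-\sqrt\tau\,\kappa_1e_1=G_0-\rho\sqrt{m/n}\,y_1y_0$.

\begin{defn}\label{alpha}
Let $\varsigma_p=(-1)^p$ for $p<0$ and $\varsigma_p=1$ for $p\ge0$. Put
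\[
k_{pq}(t)=\frac{\varsigma_{-p}\varsigma_q}{2\pi}\int_{\pi/2}^{3\pi/2}\exp\bigl(te^{\ii\xi}+\ii(p+q)\xi\bigr)\,d\xi.
\]
To a list of pairs $(p_a,t_a)$, associate the skew-symmetric matrix with entries $k_{p_ap_b}(t_a-t_b)$ for $a<b$. Let $\Pf_r(t;t_1,\dots,t_r)$ be its Pfaffian for the list
\[
(2,t),(1,t),\ \ (1,t_1),(0,t_1),\dots,(1,t_r),(0,t_r),\ \ (-1,0),(1,0),(-2,0),(2,0).
\]
Define
\[
F(t)=\sum_{r\ge0}(-1)^r\!\!\int\limits_{t>t_1>\dots>t_r>0}\!\!\Pf_r(t;t_1,\dots,t_r)\,dt_1\cdots dt_r,\qquad\alpha=4\int_0^\infty F(t)\,dt.
\]
\end{defn}

Convergence is part of Proposition \ref{scalar}. For the rest of this section, fix $s$ with $\rho=\rho(s)\ge\rho_0$. Put $t_*=\sqrt{\log\rho}$, and fix an integer $1\le\Lambda\le\rho^{1/3}$. On the window $[s-t_*/\rho,s]$, the function $\rho(\cdot)$ equals $\rho\,(1+O(t_*/\rho))$.

For $s_a$ in the window and $|p|\le2$, the operator $R(\theta_a)^{-1}y_pR(\theta_a)$ is a combination of the $y_k$, as we show next. Let $y_p^a$ be the part of it with $|k|>\Lambda$.

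\begin{lem}\label{twopoint}
Let $|p|,|q|\le2$, and let $s_a\ge s_b$ lie in the window. Then:
\begin{enumerate}
\item $\|R(\theta_a)^{-1}y_pR(\theta_a)-y_p^a\|=O(\rho^{-1/8})$.
\item $\ip{\hat0}{y_p^a\,e^{-(s_a-s_b)P/2}\,y_q^b\,\hat0}=k_{pq}(t)+O(\rho^{-1/8})$, where $t=\rho\,(s_a-s_b)$.
\end{enumerate}
\end{lem}

\begin{proof}
Regard the $\hat y_p=\varsigma_py_p$ as standard basis vectors of $\ell^2(\mathbb Z)$. We have $U=\sum_{q\ge1}\beta_qy_qy_{1-q}$, where $\beta_q=\sqrt{(m+q)(m+1-q)}$ for $-m<q\le m$ and $\beta_q=0$ otherwise. The anticommutation relations give $[U,\hat y_p]=\beta_{p+1}\hat y_{p+1}$. Call this matrix $\mathsf j$. Likewise $[U^*,\cdot]=\mathsf j^*$ and $[P,\hat y_p]=p\hat y_p$. So conjugation by $R(\theta)$ acts as $\mathsf r(\theta)=\exp(\theta(\mathsf j-\mathsf j^*)/2)$, and
\[
\mathsf h:=\mathsf r(\theta)\operatorname{diag}(p)\,\mathsf r(\theta)^{-1}=\cos\theta\operatorname{diag}(p)-\sqrt\tau\,(\mathsf j+\mathsf j^*).
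\]
Both $\mathsf j$ and $\mathsf h$ are extended by zero outside $[-m,m]$.

Let $\mathsf s$ be the shift $\hat y_p\mapsto\hat y_{p+1}$, and put $\mathsf h_\infty=-(\mathsf s+\mathsf s^{-1})$. We have $|\beta_p/n-1|=O((1+|p|)/n)$ and $n\ge2\rho$. So throughout the window, the entries of the tridiagonal matrix $\mathsf h/\rho-\mathsf h_\infty$ in row $p$ are $O((t_*+|p|)/\rho)$. The unit vector $e^{\ii\xi\mathsf h_\infty}\hat y_q$ has second moment $O(1+\xi^2)$ in $p$, as one sees from its Fourier series. Duhamel's formula therefore gives
\[
\|(e^{\ii\xi\mathsf h/\rho}-e^{\ii\xi\mathsf h_\infty})\hat y_q\|=O\bigl(t_*(|\xi|+\xi^2)/\rho\bigr).
\]
Since $n(\theta_a-\theta_b)=t(1+O(t_*/\rho))$, the same argument gives
\begin{equation}\label{rot}
\|(\mathsf r(\theta_b-\theta_a)-e^{-t(\mathsf s-\mathsf s^{-1})/2})\hat y_p\|=O(t_*^3/\rho).
\end{equation}

Call a smooth function $f$ \emph{admissible} if it is supported in $[-4,4]$ and $f^{(j)}=O(\rho^{j/4})$ for $0\le j\le4$. Its Fourier transform is $O(\min(1,\rho\xi^{-4}))$, so Fourier inversion gives
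\begin{equation}\label{smooth}
\|(f(\mathsf h/\rho)-f(\mathsf h_\infty))\hat y_q\|=O(t_*\rho^{-1/4}).
\end{equation}
Let $\Omega=\{x:\rho^{-1/4}\le|x|\le3\}$. Take an admissible $f$ supported in $\Omega$, with values in $[0,1]$, and equal to $1$ for $2\rho^{-1/4}\le|x|\le2$. The spectral measure of $\mathsf h_\infty$ at $\hat y_q$ is the arcsine law on $[-2,2]$, so $\|(1-f)(\mathsf h_\infty)\hat y_q\|=O(\rho^{-1/8})$. By \eqref{smooth}, for both $\mathsf h/\rho$ and $\mathsf h_\infty$, the spectral component of $\hat y_q$ outside $\Omega$ has norm $O(\rho^{-1/8})$. The vector $\mathsf r(\theta)\hat y_k$ has eigenvalue $k/\rho$ for $\mathsf h/\rho$, and $\Lambda/\rho<\rho^{-1/4}$. This proves (1).

For $k>0$, we have $y_{-k}\hat0=0$, and $y_k\hat0$ is the basis vector $\{k\}$. So the left side of (2) equals
\[
\varsigma_{-p}\varsigma_q\,\ip{\hat y_{-p}}{\mathsf r(\theta_a-\theta_b)\,f(\mathsf h/\rho)\,\hat y_q},
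\]
where $\mathsf h$ is taken at $\theta_b$, and now $f(x)=e^{-tx/2}\mathbf 1_{x>\Lambda/\rho}$. On $\Omega$, this function agrees with $e^{-tx/2}\mathbf 1_{x>0}$ and with an admissible function. By \eqref{rot} and \eqref{smooth}, we may replace the middle operator, with error $O(\rho^{-1/8})$, by
\[
e^{t(\mathsf s-\mathsf s^{-1})/2}\,e^{-t\mathsf h_\infty/2}\,\mathbf 1_{\mathsf h_\infty>0}=e^{t\mathsf s}\,\mathbf 1_{\mathsf h_\infty>0}.
\]
In Fourier coordinates $\mathsf s=e^{\ii\xi}$, which gives $k_{pq}(t)$.
\end{proof}

Let $\Pi$ be the projection of $\HH_0$ onto the span of the subsets of $[\Lambda]$.

\begin{prop}\label{scalar}
The series for $F$ converges locally uniformly, $0\le F(t)\le Ce^{-t/14}$, and $0<\alpha<\infty$. For $0\le t=\rho\,(s-s')\le t_*$,
\[
\bigl\|\Pi R(\theta)^{-1}K(s,s')R(\theta')\Pi-z\rho F(t)\Pi\bigr\|=O(\rho e^{-t_*}).
\]
\end{prop}

\begin{proof}
Expand $\widetilde S$ in \eqref{K} by Duhamel's formula in powers of $y_1y_0$. Use the variables $t_a=\rho\,(s_a-s')$, and apply \eqref{S0}. Then $R(\theta)^{-1}KR(\theta')$ becomes
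\[
z\rho\sum_{r\ge0}(-1)^r\int_{t>t_1>\dots>t_r>0}\bigl(1+O(t_*/\rho)\bigr)^{r+1}X_r\,dt_1\cdots dt_r.
\]
Here $X_r$ is the product of the $2r+6$ operators $R(\theta_a)^{-1}y_{p_a}R(\theta_a)$ listed in Definition \ref{alpha}, with $e^{-(s_a-s_{a+1})P/2}$ between consecutive ones. All factors are contractions.

Replace each of the $2r+6$ operators by $y^a_{p_a}$. By Lemma \ref{twopoint}(1), this changes $X_r$ by $O((r+1)\rho^{-1/8})$. The new operators act only on the sites greater than $\Lambda$, and $P$ is a sum over sites. So the compression of the new product by $\Pi$ is its expectation in $\hat0$ times
\[
e^{-(s-s')P/2}\Pi=\Pi+O(\Lambda^2t_*/\rho).
\]

Wick's theorem states that the vacuum expectation of a product of an even number of linear combinations of fermionic creation and annihilation operators is the Pfaffian of the pairwise expectations. It applies here, because conjugation by $e^{xP}$ preserves such combinations and $P\hat0=0$. The pairwise expectations have modulus at most $1$ and are given by Lemma \ref{twopoint}(2). Thus
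\begin{equation}\label{wick}
\|\Pi X_r\Pi-\Pf_r\Pi\|=O\bigl((2r+6)!\,\rho^{-1/8}\bigr).
\end{equation}

Letting $\rho\to\infty$ with $r$ and the $t_a$ fixed shows that $|\Pf_r|\le1$. So the series for $F$ converges locally uniformly. In both series, the terms with $r>Ct_*$ sum to $O(e^{-t_*})$. For $r\le Ct_*$ we have $(2r+6)!=\rho^{o(1)}$, so \eqref{wick} proves the displayed estimate.

Finally, take $z=1$ and $s=0$, and let $n\to\infty$ with $t$ fixed. Then $F(t)$ is the limit of $\rho^{-1}\ip{\varphi(s)}{K(s,s')\varphi(s')}$. This quantity is nonnegative, since all entries are. It is at most $Ce^{-t/14}$ in the limit, by Proposition \ref{gap} and Corollary \ref{energy}. Since $y_2y_1Y=y_2y_1$, we have $F(0)=k_{21}(0)=1/(3\pi)$. As $F$ is continuous, $\alpha>0$.
\end{proof}

\section{An asymptotic formula for the number of maximal chains in $\tam_n$}\label{s:main}

Put $\widehat S(s,s')=e^{-\alpha z(s-s')/4}S(s,s')$. We first show that the scalar factor accounts for almost the whole effect of the rotations of positive cost.

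\begin{prop}\label{block}
Let $I=[s_0,s_1]$ have length between $\frac12$ and $1$, with $\rho\ge\rho_0$ on $I$. Then
\[
\|\widehat S(s_1,s_0)-S_0(s_1,s_0)\|=O\bigl((\log\rho(s_0))^{-2}\bigr).
\]
\end{prop}

\begin{proof}
On $I$, the function $\rho$ varies by a factor of at most $e^{1/2}$. We write $\approx$ when two functions differ by a term whose norm has integral $O((\log\rho)^{-2})$ over $I$. Let $\psi(s)=S(s,s_0)\psi(s_0)$ with $\|\psi(s_0)\|=1$.

By Corollary \ref{energy}, $\|\psi\|=O(1)$ on $I$, and the propagator of $(G+W)_{++}$ has norm at most $e^{-c\rho(s-s')}$. Duhamel's formula gives
\begin{equation}\label{plus}
\|\psi_+(s)\|\le e^{-c\rho(s-s_0)}+C\rho^{-1/2}.
\end{equation}
So $\psi_+(s_1)$ is negligible, $\int_I\|\psi_+\|=O(\rho^{-1/2})$, and $W_{0+}\psi_+\approx W_{01}\psi_1$. Next,
\[
\psi_1(s)=S_1(s,s_0)\psi_1(s_0)+\int_{s_0}^sS_1(s,s')\bigl(W_{10}\psi_0+W_{1+}\psi_+\bigr)(s')\,ds'.
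\]
The first term and the term containing $\psi_+$ have norms with integral $O(1/\rho)$ over $I$. Since $\|W_{01}\|=O(\sqrt\rho)$, we obtain
\begin{equation}\label{memory}
W_{0+}\psi_+(s)\approx\int_{s_0}^sK(s,s')\psi_0(s')\,ds',\qquad\|K(s,s')\|\le C\rho e^{-c\rho(s-s')}.
\end{equation}

Put $\chi=R(\theta)^{-1}\psi_0$ and $\eta=R(\theta)^{-1}W_{0+}\psi_+$. By \eqref{G0} and \eqref{plus},
\[
\dot\chi=-\tfrac12P\chi+\eta,\qquad\|\eta(s)\|\le C\sqrt\rho\,e^{-c\rho(s-s_0)}+C.
\]
Take $\Lambda=\lfloor\rho(s_0)^{1/4}\rfloor$. We have $P>\Lambda$ on the range of $1-\Pi$, and $P\le\Lambda^2$ on the range of $\Pi$. Hence
\begin{equation}\label{slow}
\int_I\|(1-\Pi)\chi\|=O(1/\Lambda),\qquad\|\Pi\chi(s)-\Pi\chi(s')\|=O\bigl(\Lambda^2|s-s'|+\rho^{-1/2}\bigr).
\end{equation}

By \eqref{memory} and the first estimate in \eqref{slow},
\[
\Pi\eta(s)\approx\int_{s_0}^s\Pi R(\theta)^{-1}K(s,s')R(\theta')\Pi\chi(s')\,ds'.
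\]
The range $s-s'>t_*/\rho$ contributes $O(e^{-ct_*})$. In the remaining range we apply Proposition \ref{scalar}, with total error $O(t_*e^{-t_*})$, and replace $\Pi\chi(s')$ by $\Pi\chi(s)$ using \eqref{slow}. The times $s<s_0+t_*/\rho$, at which this range is cut short, are negligible. We conclude that
\[
\Pi\eta\approx z\Bigl(\int_0^\infty F\Bigr)\Pi\chi\approx\frac{\alpha z}4\chi.
\]

So $\dot\chi\approx(\alpha z/4-P/2)\chi+(1-\Pi)\eta$. In Duhamel's formula for $\chi(s_1)$, the last term contributes at most $C\int_Ie^{-\Lambda(s_1-s)/2}\|\eta(s)\|\,ds=O(1/\Lambda)$. Thus
\[
\chi(s_1)=e^{(s_1-s_0)(\alpha z/4-P/2)}\chi(s_0)+O((\log\rho)^{-2}),
\]
which is the claim, by \eqref{S0}.
\end{proof}

For large $n$, define $s_*>0$ by $\rho(\pm s_*)=\rho_0$, and put $u_0=u(-s_*)$. Then $s_*=2\log(n/\rho_0)+o(1)$ and $n^2u_0\to\rho_0^2$. A maximal chain of length $N-d$ has total cost $2d$, and $S=S_0$ on $\HH_0$ when $z=0$. So Definition \ref{weight} gives
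\begin{equation}\label{Z}
Z_n(z):=\frac{\ip{\hat1}{S(s_*,-s_*)\hat0}}{\ip{\hat1}{S_0(s_*,-s_*)\hat0}}=\sum_d\vartheta_{n,d}\,\frac{a(n,N-d)}{f_n}\,z^d,
\end{equation}
where
\[
\vartheta_{n,d}=\frac{N!}{(N-d)!\,N^d\,(1-2u_0)^d}.
\]

\begin{prop}\label{limit}
The functions $n^{-\alpha z}Z_n(z)$ are uniformly bounded for $|z|\le z_0$. They converge, locally uniformly in $|z|<z_0$, to a holomorphic function $\Phi$ that is positive on $[0,z_0)$.
\end{prop}

\begin{proof}
Fix $\rho_1\ge\rho_0$, and define $s_1>0$ by $\rho(\pm s_1)=\rho_1$. Cut $[-s_1,s_1]$ into intervals as in Proposition \ref{block}. Since $\rho$ is comparable to $ne^{-|s|/2}$, the errors sum to $O(1/\log\rho_1)$. The operators $S_0$ are contractions, so multiplying the estimates gives
\begin{equation}\label{middle}
\widehat S(s_1,-s_1)=S_0(s_1,-s_1)+O(1/\log\rho_1).
\end{equation}
In the same way, $\|\widehat S(s,s')\|=O(1)$ whenever $-s_*\le s'\le s\le s_*$; for short intervals this follows from Corollary \ref{energy}.

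By \eqref{S0}, $S_0(s,-s)$ is within $e^{-s}$ of the rank one operator $\psi\mapsto\ip{\varphi(-s)}\psi\varphi(s)$. Reflection of trees reverses rotations and preserves costs. On $\HH_0$ it exchanges $U$ with $U^*$ and $P$ with $N-P$. It therefore sends $\varphi(s)$ to $\varphi(-s)$, and it replaces $w(s)$ by $w(-s)^{-1}$ on $\HH_0$. By \eqref{phi}, the denominator in \eqref{Z} is thus $(1-u_0)^N+o(1)$, which tends to $e^{-\rho_0^2/2}$. Since $e^{\alpha zs_*/2}=(n/\rho_0)^{\alpha z}(1+o(1))$, the uniform bound follows.

By Vitali's theorem, it now suffices to show that $\ip{\hat1}{\widehat S(s_*,-s_*)\hat0}$ converges for each $z$. By \eqref{middle} and reflection, it equals
\[
B_n^2+O(1/\log\rho_1)+o(1),\qquad B_n=\ip{\varphi(-s_1)}{\widehat S(-s_1,-s_*)\hat0}.
\]
As $\rho_1$ is arbitrary, it is enough to prove that $B_n$ converges for fixed $\rho_1$.

Put $\bar u=u(-s_1)$ and $\bar\tau=\tau(-s_1)$, and fix a finite set $\mu$ of positive integers. A tree below the caterpillar $\mu$ differs from $\hat0$ only in the subtree of the node of size $\max\mu$. So the saturated chains from $\hat0$ to $\mu$ do not depend on $n$, once $n$ is large. Such a chain of length $P(\mu)-d$ contributes
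\[
\Bigl(\frac{1-\bar u}{1-u_0}\Bigr)^{N/2}\,\bar\tau^{-P(\mu)/2}\prod_{p\in\mu}\kappa_p!\;\cdot\;\frac{\varepsilon^d(\bar u-u_0)^{P(\mu)-d}}{(P(\mu)-d)!}
\]
to the $\mu$-coordinate of $S(-s_1,-s_*)\hat0$. This converges, because $n^2\bar u$, $n^2u_0$, $n^2\varepsilon$ and each $\kappa_q/n$ converge. So does $s_*-s_1$. By \eqref{phi}, each coordinate of $\varphi(-s_1)$ converges, and $\ip\varphi{P\varphi}=N\bar u$ is bounded. Hence the coordinates of $\varphi(-s_1)$ with $P(\mu)$ large have uniformly small total norm. Since $\widehat S$ is bounded, $B_n$ converges.

For $z\ge0$, the entries of $S$ are at least those of $S_0$. By \eqref{middle}, the numerator in \eqref{Z} is then at least
\[
\ip{\hat1}{S_0(s_*,s_1)S(s_1,-s_1)S_0(-s_1,-s_*)\hat0}=e^{\alpha zs_1/2}\bigl(e^{-\rho_0^2/2}+o(1)+O(1/\log\rho_1)\bigr).
\]
Choosing $\rho_1$ large shows that $\Phi(z)>0$.
\end{proof}

\begin{thm}\label{main}
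Let $\alpha>0$ be as in Definition \ref{alpha}, and put $\lambda=\alpha\log n$. There is an entire function $\Phi$, positive on $[0,\infty)$ and with $\Phi(0)=1$, such that the following hold as $n\to\infty$.
\begin{enumerate}
\item For each fixed $A$, uniformly for $0\le d\le A\log n$,
\[
a(n,N-d)=(1+o(1))\,\Phi(d/\lambda)\,\frac{\lambda^d}{d!}\,f_n.
\]
\item The total number of maximal chains in $\tam_n$ is
\[
M_n=(1+o(1))\,\Phi(1)\,n^\alpha\,\binom n2!\,\prod_{j=1}^{n-1}\frac{(j-1)!}{(2j-1)!}.
\]
\item If $L$ is the length of a uniformly random maximal chain, then the total variation distance between $N-L$ and a Poisson variable of mean $\lambda$ tends to $0$.
\end{enumerate}
\end{thm}

\begin{proof}
(1). Take $z_0>2A/\alpha+1$, and write $Z_n(z)=e^{\lambda z}\Phi_n(z)$. The case $d=0$ is trivial, and $\Phi(0)=1$. For $d\ge1$, put $r=d/\lambda$. On the circle $|z|=r$, Proposition \ref{limit} gives
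\[
\Phi_n(z)=\Phi_n(r)+\Phi_n'(r)(z-r)+O(|z-r|^2).
\]
The linear term contributes nothing to $[z^d]Z_n$, because $[z^d](z-r)e^{\lambda z}=0$. By Cauchy's formula and Stirling's formula, the remainder contributes
\[
O\Bigl(r^{2-d}\int_{-\pi}^\pi\xi^2e^{d\cos\xi}\,d\xi\Bigr)=O\Bigl(\frac{r^2}d\cdot\frac{\lambda^d}{d!}\Bigr).
\]
Here $r^2/d=O(1/\lambda)$. Since $\vartheta_{n,d}\to1$ uniformly in this range, \eqref{Z} gives (1). Formula (1) determines $\Phi$ on $[0,A/\alpha]$. So the functions obtained from different choices of $z_0$ agree, and they define an entire function.

(2) and (3). We have $\vartheta_{n,d}\ge e^{-d}$ for all $d\le N$. Proposition \ref{limit} with $z_0=6$ gives
\[
\sum_{d>A\log n}\frac{a(n,N-d)}{f_n}\le2^{-A\log n}Z_n(2e)=O\bigl(n^{2e\alpha-A\log2}\bigr),
\]
which tends to $0$ when $A$ is large. Under the Poisson law of mean $\lambda$, the ratio $d/\lambda$ tends to $1$ in probability, and $\Phi$ is continuous. So (1) gives
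\[
\sum_{d\ge0}\Bigl|\frac{a(n,N-d)}{e^\lambda f_n}-\Phi(1)\,\frac{e^{-\lambda}\lambda^d}{d!}\Bigr|\longrightarrow0.
\]
Both claims follow, since $e^\lambda=n^\alpha$.
\end{proof}

The case $d=1$ gives a combinatorial description of the exponent:
\[
\alpha=\lim_{n\to\infty}\frac{a(n,N-1)}{f_n\log n}.
\]
Table \ref{tab} is computed from \cite[Table 1.1]{Nel}. Its first row shows that $M_n/f_n$ has not reached its asymptotic regime by $n=9$. Extrapolating the second row suggests $\alpha\approx0.55$, but we have not proved this numerical value.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
$n$&4&5&6&7&8&9\\\hline
$M_n/f_n$&4.50&8.17&10.42&10.14&9.34&9.12\\\hline
$a(n,N-1)/f_n$&1.000&1.083&1.168&1.245&1.315&1.378\\\hline
\end{tabular}
\caption{Maximal chains compared with longest chains}\label{tab}
\end{table}

Theorem \ref{main} covers all but a vanishing fraction of the maximal chains, and Theorem \ref{short} covers the shortest ones. We close with the questions that they leave open.

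\begin{prob}
Decide whether $\alpha$ and $\Phi(1)$ have closed forms, and find the asymptotics of $a(n,L)$ for the lengths between these two ranges.
\end{prob}

\end{document}
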